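# A short proof of the single-crossing matching minor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Thilikos and Wiederrecht proved that a brace excluding a single-crossing matching minor is Pfaffian or has bounded perfect matching width. We give a short proof from Little's theorem, Menger's theorem and the grid theorem for planar matching minors. It uses neither the structure theorem for Pfaffian braces nor any notion of flatness. It includes a one-page proof of the theorem of Giannopoulou and Wiederrecht that every 4-cycle of a non-Pfaffian brace lies in a conformal bisubdivision of $K_{3,3}$.

## 1. Introduction

All graphs are finite, simple and bipartite, with colour classes $A$ and $B$. A subgraph $J$ of $G$ is *conformal* if both $J$ and $G-V(J)$ have perfect matchings. To *bicontract* a vertex of degree two is to contract both its edges. We say that $G$ *contains* $H$ if $H$ is a *matching minor* of $G$, that is, arises from a conformal subgraph by bicontractions. This relation is transitive. A *bisubdivision* replaces edges by paths of odd length.

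A connected graph is *matching covered* if every edge lies in a perfect matching. A cut is *tight* if every perfect matching has exactly one edge in it. A *brace* is a matching covered graph in which every tight cut has a one-vertex shore.

Each edge of a cubic tree with leaf set $V(G)$ defines a cut of $G$. The *width* of the tree is the largest number of edges that a perfect matching has in one of these cuts. The least width of such a tree is the *perfect matching width* $\operatorname{pmw}(G)$. Pfaffian graphs are defined in Section 2.2.

The *single-crossing matching grid* $S_k$ is obtained from the $2k\times 2k$ grid by identifying its central 4-cycle with a 4-cycle of $K_{3,3}$. Let $\mathfrak S$ be the class of matching covered graphs contained in some $S_k$.

**Theorem 1** (Giannopoulou, Thilikos and Wiederrecht [GTW]). *For every $k$ there is $c_k$ such that every non-Pfaffian brace $G$ with $\operatorname{pmw}(G)>c_k$ contains $S_k$. Consequently, there is a function $h_1$ such that, for every $H\in\mathfrak S$, every brace not containing $H$ is Pfaffian or has perfect matching width at most $h_1(|H|)$.*

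The second sentence follows from the first because there are finitely many graphs of each order.

**Previous proof.** To my knowledge, the only earlier proof is that of [GTW, Sections 4–5]. It rests on three results:

- the matching grid theorem [HRW];
- the structure theorem for Pfaffian braces [Mc04, RST];
- the results of Giannopoulou and Wiederrecht [GW] on conformal crosses.

From these it develops extended surface decompositions (with eleven axioms), matching renditions, and a two paths theorem for reinforced societies. It then analyses jumps over a wall, and routes $S_k$ through three auxiliary families of grids.

**What is new.** The proof below has three steps.

1. In a brace, a conformal bisubdivision of $K_{3,3}$ can be moved onto any 4-cycle. This is the key result of [GW]. We prove it from scratch with one exchange operation (Section 3).
2. A non-Pfaffian matching covered graph of large width has such a bisubdivision *disjoint* from any prescribed planar matching minor. The idea is to apply the grid theorem to a perfect matching of the wrong sign (Section 5).
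3. We prescribe a ring of many grids. One of the grids can be stripped of all its extra edges while its 4-cycle stays in the same brace as the $K_{3,3}$. Step 1 then produces $S_k$ directly (Section 6).

Apart from Little's theorem, the only substantial results quoted are (G1)–(G3) below, which concern planar matching minors only. The proof in [GTW] needs only (G1) among these and routes its grids by hand. Our constants are larger, because we apply (G1) twice.

## 2. Standard tools

### 2.1 Digraphs

For a matching $M$ of $G$, obtain $D(G,M)$ by directing all edges from $A$ to $B$ and contracting the edges of $M$. We speak of its *nodes* and *arcs*. We write $[x]$ for the node containing the vertex $x$, and identify a set of nodes with the set of vertices in them. Paths and cycles in digraphs are directed. They correspond to $M$-alternating paths and cycles.

We use the usual dictionary for perfect matchings $M$ (see [RST, Mc00, GKW]).

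**(D1)** $G$ is matching covered if and only if $D(G,M)$ is strong (strongly connected). If $|G|\ge6$, then $G$ is a brace if and only if $D(G,M)-s$ is strong for every node $s$.

**(D2)** An arc is *contractible* if it is the only arc leaving its tail or the only arc entering its head. Contracting it is a bicontraction in $G$. So deleting nodes and arcs and contracting contractible arcs yields the digraph of a matching minor.

**(D3)** Conversely, let $G$ contain a matching covered graph $H$ with $|H|\ge4$, and let $L$ be any perfect matching of $H$. Undoing the bicontractions one at a time gives a perfect matching $M$ of $G$ such that $D(G,M)$ has a *model* of $D(H,L)$. A model consists of:

- disjoint trees $T_h$, one for each node $h$, each the union of an in-branching and an out-branching that share only their root;
- for each arc $hh'$, an arc from the out-branching of $T_h$ to the in-branching of $T_{h'}$.

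Thus each arc $hh'$ *lifts* to a path from the root of $T_h$ to the root of $T_{h'}$, with all its nodes in these two trees. We prune models so that every node lies on a lifted arc.

**(D4)** An *ear* of a conformal subgraph $J$ is an odd path $E$ that has its ends in $J$, shares no other vertex and no edge with $J$, and makes $J\cup E$ conformal. Suppose $M$ includes a perfect matching of $J$. Then a path or cycle of $D(G,M)$ that starts and ends in $J$, and otherwise uses no node or arc of $J$, gives an ear. Its ends are the $A$-vertex of the first node and the $B$-vertex of the last.

### 2.2 Signs

A *signing* assigns $\pm1$ to each edge. The *sign* of a perfect matching is its term in the determinant of the signed biadjacency matrix. Reordering rows or columns multiplies all signs by a common factor. A signing is *Pfaffian* if all perfect matchings have the same sign. A graph is *Pfaffian* if it has such a signing.

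Among the perfect matchings that respect a fixed partition of the vertices, the sign is a constant times the product of the signs of the parts. In particular, a Pfaffian signing is Pfaffian on every conformal subgraph.

A *hex* is a conformal subgraph that is a bisubdivision of $K_{3,3}$.

**Little's theorem** [Li]. *A graph with a perfect matching is Pfaffian if and only if it has no hex (equivalently, does not contain $K_{3,3}$).*

### 2.3 The grid theorem

The *cylindrical grid* of order $t$ consists of $t$ concentric cycles, directed the same way, crossed by $2t$ radial paths of alternating directions. It is the digraph of a planar, subcubic, matching covered graph $CG_t$. A model of it in $D(G,M)$ is a conformal bisubdivision of $CG_t$ in $G$.

**(G1)** [HRW] *There is a function $g$ such that, if $M$ is any perfect matching of $G$ and $\operatorname{pmw}(G)>g(t)$, then $D(G,M)$ has a model of the cylindrical grid of order $t$.*

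**(G2)** [HRW] *For every $c$ there is $r$ such that every graph containing $CG_r$ has perfect matching width greater than $c$.*

**(G3)** [GKW] *Every planar matching covered graph is contained in some $CG_t$.*

Statement (G1) derives from the directed grid theorem [KK] and is stated in this generality in [GKW]. In (G2) one may assume, as [HRW] does, that the graph is matching covered: delete the edges lying in no perfect matching and pass to a component.

We need the following signed version.

**Lemma 2.** *For every planar matching covered graph $H$ with $|H|\ge4$ and every perfect matching $L$ of $H$, there is a planar matching covered graph $W$ with the following property. If a signed graph $G$ contains $W$ and has a negative perfect matching, then it has a negative perfect matching $N$ such that $D(G,N)$ has a model of $D(H,L)$.*

*Proof.* By (G3), choose $t$ such that $CG_t$ contains $H$. By (G2), choose $W=CG_r$ so that containing $W$ forces width greater than $g(2t)$.

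Apply (G1) to a negative perfect matching $N_0$. The inner and outer halves of the grid of order $2t$ give disjoint node sets $X_1,X_2$ of $D(G,N_0)$ such that each $G[X_j]$ contains $CG_t$, and hence $H$. By (D3), $G[X_j]$ has a perfect matching $L_j$ whose digraph has a model of $D(H,L)$.

Modify $N_0$ in three ways: use $L_1$ on $X_1$, use $L_2$ on $X_2$, or do both. The signs of $N_0$ and these three matchings have product $+1$. So one of the three is negative. ∎

## 3. Moving a hex

A hex has six *branch vertices*, joined by nine *segments*. The *claw* at a branch vertex $v$ is the union of the three segments at $v$. Their other ends are its *feet*. Shortening a claw, as we do below, adapts the tripod argument of Robertson and Seymour [RS].

**Lemma 3 (exchange).** *Let $K$ be a hex, $v$ a branch vertex, and $f$ a foot of its claw. Let $E$ be an ear of $K$ with ends $x,y$. Suppose that $x$ lies on the segment $vf$ and has the colour of $f$, and that $y$ is not in the claw at $v$. Then there is a hex $K'\supseteq E$ whose claw at $v$ is the old claw with the segment $vf$ cut back to end at $x$. The edges of $K$ missing from $K'$ lie on one segment of $K$ at $f$.*

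The case $x=f$ is allowed.

*Proof.* The vertex $y$ has the colour of $v$. So it lies in the claw of exactly one branch vertex $c$ of that colour, and $c\ne v$. If $y$ is on the segment $fc$, let $I$ be its subpath from $f$ to $y$. Otherwise let $I$ be the whole segment $fc$.

Delete the edges and interior vertices of $I$ from $K\cup E$. The result $K'$ is a subdivision of $K_{3,3}$ in which $x$ replaces $f$ and, in the second case, $y$ replaces $c$. These replacements preserve colours, so all segments are odd. Since $I$ is odd, its interior has a perfect matching. Hence $K'$ is conformal. ∎

**Lemma 4.** *Let $v$ be a branch vertex of a hex $K$ in a brace $G$.*

*(a) There is a hex whose claw at $v$ consists of just the three edges of $K$ at $v$.*

*(b) Suppose the claw of $K$ at $v$ has just three edges, $f$ is one of its feet, and $fw$ is an edge of $G$. Then some hex with the same claw at $v$ includes $fw$.*

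*Proof.* By symmetry, assume $v\in A$. Let $M$ be a perfect matching of $G$ that includes one of $K$, and put $D=D(G,M)$.

(a) Let $O$ be the vertex set of the claw without its feet, and suppose $O\neq\{v\}$. The set $O$ has one more vertex in $A$ than in $B$, and its $B$-vertices have all their $K$-neighbours in $O$. So exactly one edge $s\in M$ leaves $O$. The other nodes of $K$ split into two nonempty sets, those inside $O$ and those outside.

As $D-s$ is strong, it has a path from the second set to the first. A shortest such path gives an ear from some $y\in A\setminus O$ to some $x\in B\cap O$. (It is not an edge of $K$, since the $K$-neighbours of $x$ lie in $O$.) Lemma 3 shrinks the claw and keeps the three edges at $v$. Repeat until $O=\{v\}$.

(b) Assume $fw$ is not in $K$, so $w\ne v$. If $w\in V(K)$, the edge $fw$ is an ear. Otherwise take a shortest path in $D-[v]$ from a node of $K$ to $[w]$, and append the arc $wf$. In both cases we obtain an ear that includes $fw$ and joins $f$ to a vertex of $A\setminus\{v\}$. Apply Lemma 3 with $x=f$. ∎

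**Theorem 5** (first proved in [GW]). *If a brace has a hex, then each of its 4-cycles is a subgraph of a hex.*

*Proof.* Call an ordered pair $(v,f)$ of adjacent vertices *good* if some hex includes $vf$ and has $v$ as a branch vertex. Applying Lemma 4(a) and then 4(b) gives:

> (∗) If $(v,f)$ is good and $fw$ is an edge, then some hex includes $vf$ and $fw$ and has $f$ as a branch vertex.

In particular, $(f,w)$ is good. Some pair is good and the brace is connected, so all pairs are good.

Let $vfwf'$ be a 4-cycle. By (∗) applied to the path $fvf'$, some hex includes $vf$ and $vf'$ and has $v$ as a branch vertex. By Lemma 4, we may assume that its claw at $v$ has just three edges and that it also includes $fw$.

If this hex misses $f'w$, that edge is an ear. Apply Lemma 3 at the foot $f'$, with $x=f'$ and $y=w$. The claw at $v$ is kept. So is $fw$, which lies on no segment at $f'$. ∎

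## 4. Rings

A *patch* is a plane matching covered graph $P$ together with a facial 4-cycle $C$ and a perfect matching that includes two edges $u,v$ of $C$. Every planar matching covered graph is a conformal subgraph of a patch: add a path of length three alongside an edge of a perfect matching.

Put $m=500$. To construct the *ring* $R(P)$, start with the prism $C_{2m}\,\square\,K_2$, with rungs $z_1,\dots,z_{2m}$. For $i=1,\dots,m$, draw a copy $P_i$ of $P$, with its 4-cycle outermost, in the square face between $z_{2i-1}$ and $z_{2i}$. Add four non-crossing edges, respecting colours, that match the ends of $z_{2i-1}$ to those of $u_i$ and the ends of $z_{2i}$ to those of $v_i$.

We always use the perfect matching of $R(P)$ formed by the rungs and the matchings of the copies. The resulting digraph consists of:

- the cycle $z_1z_2\cdots z_{2m}$, with arcs in both directions;
- the strong digraphs of $P_1,\dots,P_m$, where $P_i$ includes $u_i\leftrightarrow v_i$;
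- the arcs $z_{2i-1}\leftrightarrow u_i$ and $z_{2i}\leftrightarrow v_i$.

So $R(P)$ is planar and matching covered. A *model of $R(P)$* means a model of this digraph. In such a model, $Y_i$ denotes the set of nodes in the trees representing $P_i$.

**Lemma 6 (avoidance).** *Let a digraph $D$ have a model of $R(P)$, and let $Q$ be a path in $D$ from $x$ to $y$. For all but at most four indices $i$, the following holds. Whenever $Z$ is a set of at most one node and is disjoint from $Q$, the digraph $D-Y_i-Z$ has a path from $x$ to $y$.*

*Proof.* Exclude the indices of the first two distinct sets $Y_j$ met when $Q$ is read forwards, and of the first two met when it is read backwards. Let $i$ be any other index. We may assume that $Q$ meets $Y_i$. Then $Q$ meets two other sets $Y_j$ before its first visit to $Y_i$, and two after its last.

Call $j$ *spoiled* if $Z$ meets $Y_j$ or the tree of $z_{2j-1}$ or $z_{2j}$. At most one index is spoiled. So there are unspoiled $j,l\ne i$ such that, in $D-Y_i-Z$, an initial part of $Q$ leads from $x$ to $Y_j$ and a final part leads from $Y_l$ to $y$.

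Delete from the cycle $z_1\cdots z_{2m}$ the node, if any, whose tree meets $Z$. What remains induces, together with $P_j$ and $P_l$, a strong subdigraph of the ring. The lifts of its arcs form a strong subdigraph of $D-Y_i-Z$ that includes $Y_j\cup Y_l$. This connects the two parts of $Q$. ∎

## 5. A hex disjoint from a planar matching minor

**Proposition 7.** *For every planar matching covered graph $H$ there is $c$ such that every non-Pfaffian matching covered graph $G$ with $\operatorname{pmw}(G)>c$ has a hex $K$ for which $G-V(K)$ contains $H$.*

*Proof.* We may assume that $H$ is a patch. Let $W$ be given by Lemma 2 for $R(H)$ and its perfect matching. We may assume that $W$ is a patch too. Choose $t$ such that $CG_t$ contains $R(W)$, and put $c=g(t)$.

**Step 1: an ear that destroys the Pfaffian property.** (Extending a signing ear by ear is a classical idea; compare [ST].) By (G1), $G$ has a conformal bisubdivision of $CG_t$. It is planar, hence Pfaffian. Extend it to a maximal conformal, matching covered, Pfaffian subgraph $G_1$, and fix a Pfaffian signing $\sigma$ of $G_1$.

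Since $G_1\ne G$, (D1) and (D4) give an ear $E$ of $G_1$, with ends $a\in A$ and $b\in B$, such that $G_1\cup E$ is matching covered. By maximality, $G_1\cup E$ is not Pfaffian. Put
$$F=G_1-a-b.$$

A perfect matching of $G_1\cup E$ either avoids the edge of $E$ at $a$ and comes from a perfect matching of $G_1$, or uses it and comes from one of $F$. Suppose $\sigma$ were Pfaffian on $F$, and extend it arbitrarily to $E$. Each of the two kinds would have constant sign. Negating that edge if necessary would then make $G_1\cup E$ Pfaffian. Hence $F$ has perfect matchings of both signs. In particular $ab$ is not an edge of $G_1$, since otherwise $F$ would be conformal in $G_1$.

**Step 2: an edge that is needed for one of the signs.** Choose a perfect matching $M$ of $G_1$ such that $D(G_1,M)$ has a model of $R(W)$. This digraph is strong. By Lemma 6, it has a path from $[b]$ to $[a]$ that avoids the node set $X$ representing some copy of $W$. Switching $M$ along this path gives a perfect matching $M'$ of $F$ that agrees with $M$ on $X$.

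The spanning subgraph $F_0=G_1[X]\cup M'$ of $F$ contains $W$. All its perfect matchings have the same sign, because $G_1[X]$ is conformal in $G_1$. Order the vertices of $F$ so that this sign is positive.

Add the other edges of $F$ to $F_0$ one at a time, until a negative perfect matching first appears. Let $F'$ be the resulting graph and $e$ the last edge added. Then every negative perfect matching of $F'$ uses $e$, whereas $M'$ does not.

**Step 3: a part that can be spared.** By Lemma 2, $F'$ has a negative perfect matching $N$ such that $D(F',N)$ has a model of $R(H)$. Let $Y_1,\dots,Y_m$ be its sets. It is also a model in the larger digraph $D(G_1,N)$, in which $a$ and $b$ are nodes by themselves. We make two observations.

1. The node $e\in N$ lies on a cycle of $D(F',N)$, namely a cycle of $N\triangle M'$.
2. $D(G_1,N)$ has two internally disjoint paths from $a$ to $b$. Indeed, each $s\in N$ lies in a perfect matching $M_s$ of $G_1$, and $N\triangle M_s$ gives a path from $a$ to $b$ that avoids $s$. As $ab$ is not an arc, Menger's theorem applies.

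Apply Lemma 6 in $D(F',N)$ to the path obtained from the cycle by deleting its arc leaving $e$. Apply it in $D(G_1,N)$ to each of the two paths. At most twelve indices are excluded. Choose another index $i$, and put $Y=Y_i$ and $G_2=G_1-Y$.

Then $e$ lies on a cycle of $D(F',N)-Y$. Switching $N$ along this cycle gives a perfect matching of $F'$ that agrees with $N$ on $Y$. It avoids $e$, so it is positive. Therefore
$$\sigma\text{ is not Pfaffian on }F-Y=G_2-a-b. \tag{1}$$

Moreover, no single node separates $a$ from $b$ in $D(G_1,N)-Y$. By Menger's theorem, $G_2$ has two internally disjoint $N$-alternating paths from $a$ to $b$. Restrict $N$ to $G_2$ and switch along both. This gives an edge set $N^*$ of $G_2$ that covers $a$ and $b$ twice and every other vertex once.

**Step 4: $G_2\cup E$ is not Pfaffian.** Suppose it has a Pfaffian signing $\tau$. Then $\tau$ is Pfaffian on its conformal subgraphs $G_2$ and $G_2-a-b$. Also $\sigma$ is Pfaffian on $G_2$, which is conformal in $G_1$. For a set $L$ of edges of $G_2$, put
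$$\delta(L)=\prod_{d\in L}\sigma(d)\tau(d).$$
For a perfect matching, $\delta$ is the ratio of its signs under $\sigma$ and $\tau$. So $\delta$ is constant on the perfect matchings of $G_2$.

Let $L$ be a perfect matching of $G_2-a-b$. The multiset union of $L$ and $N^*$ is a 2-regular bipartite multigraph on $V(G_2)$, so it splits into two perfect matchings of $G_2$. Hence $\delta(L)\delta(N^*)=1$, and $\delta(L)$ does not depend on $L$. Since $\tau$ is Pfaffian on $G_2-a-b$, so is $\sigma$. This contradicts (1).

By Little's theorem, $G_2\cup E$ has a hex $K$. Now $G_2\cup E$ is conformal in $G-Y$, and $G[Y]$ contains $H$. So $K$ is a hex of $G$, and $G-V(K)$ contains $H$. ∎

## 6. Proof of Theorem 1

Let $\Gamma$ be the $2k\times2k$ grid and $C$ its central 4-cycle. The grid is matching covered, and taking alternate edges of its concentric cycles makes it a patch. Let $c_k$ be the constant of Proposition 7 for $H=R(\Gamma)$.

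Let $G$ be a non-Pfaffian brace with $\operatorname{pmw}(G)>c_k$. Then $G$ has a hex $K$ such that $G-V(K)$ contains $R(\Gamma)$. By (D3), $G$ has a perfect matching $M$, including one of $K$, such that $D=D(G,M)$ has a model of $R(\Gamma)$ disjoint from $K$.

**Choosing a grid.** Let $U$ consist of the nodes containing branch vertices of $K$, together with the roots $r_1,r_2$ of the trees of $z_1,z_2$. Then $|U|\le8$. By (D1) and Menger's theorem, each ordered pair of distinct nodes of $U$ is joined by an arc or by two internally disjoint paths.

Apply Lemma 6 to these at most $112$ paths. Since $4\cdot112<m$, some $Y=Y_i$ has the following property:
$$\text{if }|Z|\le1,\text{ then }U\setminus Z\text{ lies in one strong component of }D-Y-Z. \tag{2}$$

Delete all arcs that have an end in $Y$ and are not in the model. Then contract each tree in $Y$ to its root. By (D2), we obtain a matching minor of $G$ of the form
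$$G^*\cup\Gamma,\qquad\text{where } G^*\cap\Gamma=C.$$
The digraph $D^*$ of $G^*$ consists of $D-Y$, the two nodes $u,v$ of $C$, and the arcs representing $z_{2i-1}\leftrightarrow u\leftrightarrow v\leftrightarrow z_{2i}$. In particular, $K$ is a hex of $G^*$.

Put $U^*=U\cup\{u,v\}$. We claim:
$$\text{for every node }s\text{ of }D^*,\text{ the set }U^*\setminus\{s\}\text{ lies in one strong component of }D^*-s. \tag{3}$$
Indeed, the cycle $z_1\cdots z_{2m}$ and the path $z_{2i-1}uvz_{2i}$ form a 2-connected graph, and $D^*$ has a model of this graph with arcs in both directions. The node $s$ lies in at most one tree of this model. The roots of all trees avoiding $s$ therefore lie in one strong component of $D^*-s$. They include $\{u,v\}\setminus\{s\}$ and at least one of $r_1,r_2$. Together with (2), this proves (3).

**Reducing $G^*$ to a brace.** Suppose $D^*-s$ is not strong for some node $s$. By (3), the first or the last of its strong components, in a topological order, is disjoint from $U^*$. Call this component $X$. By symmetry, assume it is the last, so every arc leaving $X$ ends at $s$.

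If no arc leaves $X$, delete $X$. Otherwise take an in-branching on $X\cup\{s\}$ rooted at $s$, delete the other arcs with tails in $X$, and contract $X$ into $s$. This preserves everything we need:

- Since $u,v\notin X$, these operations are of the kind allowed by (D2) in the digraph of the whole graph $G^*\cup\Gamma$. They leave $\Gamma$ intact.
- The digraph of $K$ consists of internally disjoint paths with ends in $U^*$. Such a path, once it enters $X$, stays there until it reaches $s$. So the paths are merely shortened, and we still have a hex with its branch vertices in nodes of $U^*$.
- A path between nodes of $U^*$ that avoids $s$ also avoids $X$, so it survives. A path between nodes of $U^*$ that avoids a remaining node $s'\ne s$ is merely shortened and still avoids $s'$. So (3) still holds.

Repeat until $D^*-s$ is strong for every $s$. By (D1), $G^*$ is now a brace. It has a hex and the 4-cycle $C$.

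**Conclusion.** By Theorem 5, $G^*$ has a hex $K'\supseteq C$. Since $K_{3,3}$ has girth four, $C$ is an unsubdivided 4-cycle of that $K_{3,3}$. Hence $K'\cup\Gamma$ is a bisubdivision of $S_k$. It is conformal in $G^*\cup\Gamma$, because deleting it leaves $G^*-V(K')$. Thus $G$ contains $S_k$. ∎

## 7. The algorithmic consequence

For completeness we recall how the counting algorithm of [GTW] follows. Nothing in this section is new.

**Corollary 8** [GTW]. *There are a function $h_2$ and an algorithm that, for every $H\in\mathfrak S$, counts the perfect matchings of an $n$-vertex graph $G$ not containing $H$ in time $O(n^{h_2(|H|)})$.*

*Proof.* We compute the total weight of the perfect matchings, where the weight of a matching is the product of its edge weights. Initially all weights are $1$.

Suppose first that $G$ is a brace. In polynomial time one finds a Pfaffian signing or learns that there is none [RST]. In the first case the answer is a determinant, up to sign. In the second case $\operatorname{pmw}(G)\le h_1(|H|)$, and [GKW] computes a tree of width $t=O(h_1(|H|)^2)$ in polynomial time for fixed $H$.

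Root this tree. For the leaf set $X$ of each subtree, and each set $Z$ that is the intersection of a perfect matching with the cut around $X$, store the total weight of the perfect matchings of $G[X]-V(Z)$. There are $n^{O(t)}$ such pairs, recognisable by matching tests. Each value is computed from those of the children by summing over the sets of at most $t$ matching edges between them.

In general, delete the edges lying in no perfect matching and treat the components separately. If a component is not a brace, take a tight cut with no one-vertex shore, with its shore $X$ minimal. Contracting either shore gives a matching minor, by the branching argument of Section 6. Contracting the complement of $X$ gives a brace.

For each $x\in X$ incident with the cut, one computation in that brace gives the total weight $p_x$ of the perfect matchings of $G[X]-x$. Multiply the weight of each cut edge at $x$ by $p_x$, contract $X$, and add the weights of parallel edges. This preserves the answer and reduces the order. All weights count matchings of the original graph, so they have polynomially many bits. ∎
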